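\documentclass[onecolumn,aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand\de{\mathrm{d}}
\newcommand\E{\mathbb{E}}
\newcommand\Pb{\mathbb{P}}
\newcommand\Ph{\mathcal{P}}
\newcommand\cN{\mathcal{N}}
\newcommand\cD{\mathcal{D}}
\newcommand\exh{h_{\mathrm{ext}}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\s{\sigma}
\newcommand\ep{\varepsilon}
\newcommand\la{\lambda}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Exact phase boundary of diluted and L\'evy spin glasses at the ends of the de~Almeida-Thouless line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For mean-field spin glasses with non-Gaussian local fields, the replica and cavity methods give the de~Almeida-Thouless (AT) line as a limit of local stability. We prove that in two regimes it is the true phase boundary in a uniform external field. The first is a neighbourhood of the critical temperature, for the Viana-Bray model with any connectivity and any symmetric integrable couplings, and for the L\'evy spin glass with $1<\al<2$. The second is the L\'evy spin glass at all sufficiently low temperatures. In both regimes the replica-symmetric free energy is exact if and only if the AT condition holds. The condition is necessary at every temperature. The critical field vanishes as $(T_c-T)^{3/2}$ and, in the L\'evy glass, diverges as $T^{-(1-1/\al)}$ for $T\to0$. Both amplitudes are obtained in closed form.
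\end{abstract}
\maketitle

\section{Introduction}
A mean-field spin glass keeps its glass transition in a magnetic field. The transition is usually located by following the replica-symmetric (RS) solution until its replicon mode becomes unstable, which happens on the de~Almeida-Thouless (AT) line \cite{AT}. This test is local. It cannot see a discontinuous transition, and for some mixed $p$-spin models it gives a wrong phase boundary \cite{MS}.

For the Sherrington-Kirkpatrick (SK) model the test is now known to be correct. Toninelli proved that replica symmetry is broken beyond the AT line \cite{Ton}, and Lopatto recently proved that it holds up to the line \cite{Lop}. Both proofs use the Gaussian form of the local fields.

Much less is established for the Viana-Bray (VB) model \cite{VB} and the L\'evy spin glass \cite{CB}, whose field distribution is not known explicitly. Janzen and Engel \cite{JE} block-diagonalized the replica Hessian of these models and expressed the AT line through an integral operator, in agreement with the cavity method \cite{JEM}. An expansion of the line for large connectivity is given in \cite{DNR}. These calculations are not rigorous and concern local stability only. On the rigorous side the free energy of diluted models obeys interpolation bounds \cite{FL,PT} and is given by the M\'ezard-Parisi variational formula \cite{Pan,OAI}, which does not say when the optimum is replica symmetric. The RS value has been proved in the zero-field paramagnet \cite{GT,CKS}, and at high temperature or small connectivity \cite{BCS}.

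Here we prove that the operator of \cite{JE} determines the phase boundary in a uniform field exactly, near $T_c$ for all these models and near $T=0$ for the L\'evy glass. The main tool is an identity, eq.~(\ref{central}), which relates the replicon eigenvalue to the information that a spin shares with distant spins. It holds for any amount of information and therefore also controls discontinuous transitions.

Several ideas come from earlier work. The link between replica symmetry breaking and reconstruction on trees is due to M\'ezard and Montanari \cite{MM}. Our analysis near $T_c$ is a counterpart, in a random environment, of the theorem on roughly symmetric channels by Borgs, Chayes, Mossel and Roch \cite{BCMR}. Hellinger-type quantities were used on trees in \cite{ACGP}. We pass from the tree to the finite system by a planted second moment argument of the kind used in \cite{BC,Shr}. On the unstable side we follow the strategy of \cite{Ton}.

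Section \ref{model} defines the models and states the results. Section \ref{unstable} treats the unstable region. Section \ref{stable} derives the identity and applies it to the two regimes, and section \ref{conc} lists what remains open. The passage to finite systems and the two asymptotic calculations are given in the appendices.

\section{Basic equations}\label{model}
The Ising spins $S_1,\dots,S_N$ have the energy $-\sum_{i<j}J_{ij}S_iS_j-\exh\sum_iS_i$ with $\exh\ge0$. The couplings are independent, with
\begin{equation}
\E e^{ikJ_{ij}}=\exp\Big(-\frac1N\int(1-\cos kJ)\,\nu_0(\de J)\Big).
\end{equation}
The measure $\nu_0$ on $\mathbb R\setminus\{0\}$ is symmetric, has total mass larger than one, and satisfies $\int\min(J^2,|J|)\,\de\nu_0<\infty$. Our examples are
\begin{equation}
\nu_0^{VB}=\kappa\,p_J,\qquad
\nu_0^{L}(\de J)=C(\al)\frac{\de J}{|J|^{1+\al}},\qquad
C(\al)=\frac{\Gamma(\al+1)}{\pi}\sin\frac{\pi\al}{2},\quad 1<\al<2 .
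\end{equation}
The first is the VB model with connectivity $\kappa$ and bond distribution $p_J$, up to $O(1)$ multiple bonds. The second is the L\'evy glass with characteristic function $\exp(-|k|^\al/N)$.

We put $h=\be\exh$, $K=\be J$ and $\theta=\tanh K$, and write $\nu$ for the image of $\nu_0$ under $J\mapsto K$. The model is thus a Poisson process of bonds with intensity $N\nu/2$ and independent uniform end points. Let
\begin{equation}
F_N=\frac1N\E\ln Z_N,\qquad t_k=\int|\theta|^k\,\de\nu .
\end{equation}
The critical temperature $T_c$ is defined by $t_2=1$. By Jensen's inequality, deleting the bonds of a symmetric part $\nu'\le\nu$ changes $F_N$ by
\begin{equation}\label{delete}
|\Delta F_N|\le\frac12\int\ln\cosh K\,\de\nu' .
\end{equation}

The RS equation for the law $\Ph$ of the local field $H$ reads
\begin{equation}\label{RS}
H\overset{d}{=}h+\sum_iu_{K_i}(H_i),\qquad u_K(x)=\mathrm{atanh}(\theta\tanh x).
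\end{equation}
Here the $K_i$ form a Poisson process of intensity $\nu$, the $H_i$ are independent with law $\Ph$, and infinite sums are limits of the sums over $|K_i|>\delta$. Since $|u_K|\le|K|$, the laws of the right-hand side are tight, and a solution exists by Schauder's theorem. We do not assume that it is unique. With $H,H'$ independent of law $\Ph$, the RS prediction for $F_N$ is
\begin{equation}\label{Phi}
\Phi(\Ph)=\E\ln2\cosh H+\int\de\nu\,\E\Big[\tfrac12\ln\cosh K-\ln\cosh u_K(H)-\tfrac14\ln(1-\theta^2\tanh^2\!H\tanh^2\!H')\Big].
\end{equation}
The replicon operator of \cite{JE,JEM} acts on bounded functions by
\begin{equation}\label{L}
L\phi(x)=\int\de\nu\,\E\big[u_K'(H+x)^2\,\phi\big(u_K(H+x)\big)\big].
\end{equation}
Its spectral radius $\mu=\mu(\Ph)$ satisfies $0<\mu\le t_2$. The AT condition is $\mu\le1$.

\begin{theorem}\label{T1}
Let $\exh\ge0$ and let $\Ph$ be any solution of (\ref{RS}).

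(i) At every temperature, $\mu>1$ implies $\limsup_NF_N<\Phi(\Ph)$.

(ii) There is an absolute constant $c_0>0$ such that, if $t_3<1$ and $t_2\le1+c_0(1-t_3)^5$, then
\begin{equation}\label{iff}
\lim_{N\to\infty}F_N=\Phi(\Ph)\quad\Longleftrightarrow\quad\mu\le1 .
\end{equation}
In particular every model has a $T_1<T_c$ such that (\ref{iff}) holds for all $T\ge T_1$ and all $\exh$.

(iii) For the L\'evy glass there is a $T_0(\al)>0$ such that (\ref{iff}) holds for all $0<T\le T_0$ and all $\exh$.
\end{theorem}

We call $(T,\exh)$ replica symmetric if $F_N\to\Phi(\Ph)$ for some solution $\Ph$. Let $h_-(T)$ be the infimum of the replica-symmetric fields and $h_+(T)$ the supremum of the other fields.

\begin{theorem}\label{T2}
For every model, as $T\uparrow T_c$,
\begin{equation}\label{lawTc}
h_\pm(T)^2\sim\frac{T_c^2}{6}\,\frac{1+2t_4}{1-t_4}\,(t_2-1)^3 .
\end{equation}
For the L\'evy glass, as $T\to0$, with $\zeta$ the Riemann zeta function,
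\begin{equation}\label{law0}
h_\pm(T)^\al\sim\frac{2^{2+\al-1/\al}}{\pi^{1+\al}}\,C(\al)\,\Gamma(\al)\,\Gamma(1+1/\al)\,\zeta(\al)\;T^{1-\al}.
\end{equation}
\end{theorem}

\subsection*{The cavity tree}
Iterating (\ref{RS}) gives a Poisson tree with root $o$ and fields $H_v$ that satisfy (\ref{RS}) at every vertex. The fields in generation $n$ are independent with law $\Ph$ and independent of the tree above them. Given the tree and the fields, we draw spins as a Markov chain. The root has weight $e^{H_o\s_o}$, and a child $v$ of a spin $\s$ has weight $e^{(K\s+H_v)\s_v}$. The conditional mean of $\s_v$ is affine in $\s$ with slope $u_K'(H_v)$.

We often use Mecke's formula: singling out one point of a Poisson process leaves the law of the others unchanged. It turns the expected sum over generation $n$ into an integral over an Ising chain $\s_0,\dots,\s_n$, with independent fields of law $\Ph$ and couplings weighted by $\nu^{\otimes n}$. This chain is invariant under reversal. Let $c_v$ be the slope of $\E[\s_v|\s_o]$ and $\tilde c_v$ that of $\E[\s_o|\s_v]$. Then
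\begin{equation}\label{ell}
\E\sum_{|v|=n}c_v^2=\E\sum_{|v|=n}\tilde c_v^{\,2}=L^n1(0)=:\ell_n .
\end{equation}

\begin{lemma}\label{perron}
There is a symmetric probability measure $\rho$ with $\rho L=\mu\rho$. For every bounded continuous $g>0$ we have $\sum_nz^nL^ng(0)\to\infty$ as $z\uparrow1/\mu$.
\end{lemma}
{\it Proof.} $L^n1(x)$ integrates the squared derivative of a composition of maps $x\mapsto u_K(H+x)$. Such a composition has the form $\frac12\ln[(ae^x+be^{-x})/(ce^x+de^{-x})]$ with positive coefficients. The logarithm of the modulus of its derivative is therefore 2-Lipschitz, and $L^n1(x)\le e^{4|x|}\ell_n$. If $\nu(|K|>A)\le\mu/2$, this gives
\[
\|L^{n+1}\|\le t_2e^{4A}\ell_n+\tfrac\mu2\|L^n\| .
\]
Multiply by $z^{n+1}$, sum, and use $\|L^n\|\ge\mu^n$. It follows that the mass $\sum z^n\ell_n$ of the measure $R_z=\sum z^n\delta_0L^n$ diverges. Because $R_z=\delta_0+zR_zL$, the fraction of this mass in $|x|>A$ is at most $z\,\nu(|K|>A)$ for every $A$. The normalized measures are thus tight, which proves the second claim. Any limit point is the required $\rho$. \hfill$\square$

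\section{The unstable region}\label{unstable}
We use the one-step interpolation bound \cite{FL,PT}. Let $\nu$ be finite, let $0<m<1$, and let $\chi_i$ be i.i.d.\ random probability measures on $\mathbb R$. If $\E'$ averages over independent $X_i\sim\chi_i$, then
\begin{equation}\label{1RSB}
F_N\le\frac1m\E\ln\E'\Big[\sum_\s e^{h\s}\prod_i\cosh K_i\,(1+\s\theta_i\tanh X_i)\Big]^m
-\frac1{2m}\int\de\nu\,\E\ln\E'\big[\cosh K\,(1+\theta\tanh X_1\tanh X_2)\big]^m .
\end{equation}

A {\it channel} $W$ is a pair of equivalent laws $W_\pm$ for an observation made on a spin $\pm1$. Take any random pair $(H,W)$ with $H\sim\Ph$. Let $\chi$ be the law of the posterior field of a spin that has prior field $H$ and is observed through $W$. Then $\E'\tanh X=\tanh H$.

Divided by its $\E'$-mean, the first bracket in (\ref{1RSB}) is a probability density with respect to $\prod\chi_i$. It describes the observations in a {\it star}: a central spin in the field $h$ is coupled by the $K_i$ to spins in the fields $H_i$, which are observed through the $W_i$. The second bracket describes in the same way a {\it bond} joining two observed spins. In terms of the R\'enyi divergences $\cD_m=(m-1)^{-1}\ln\E'(\text{density})^m$,
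\begin{equation}\label{renyi}
F_N\le\Phi(\Ph)-\frac{1-m}{m}\Big[\E\cD_m^{\rm star}-\frac12\int\de\nu\,\E\cD_m^{\rm bond}\Big].
\end{equation}
The bound is weakened if we keep in the star only the observations with $|K_i|>\delta$, and if we replace $\cD_m^{\rm bond}$ by the relative entropy $\cD_1^{\rm bond}$. In this form it also holds for infinite $\nu$. To see this, apply (\ref{1RSB}) to the bonds $|K|>\delta'$ with the same pair $(H,W)$ and let $\delta'\to0$, using (\ref{delete}) and Fatou's lemma. The trivial channel gives
\begin{equation}\label{upper}
F_N\le\Phi(\Ph).
\end{equation}

Suppose now that $\limsup F_N=\Phi(\Ph)$. Then the weakened bracket in (\ref{renyi}) is not positive, and we let $m\uparrow1$. Each $\cD_1$ is the sum of the relative entropies of the single observations and of their total correlation, that is, the relative entropy of their joint law to the product of its marginals. A single observation contributes at most $\min(K^2/2,2|K|)$. By Mecke's formula and (\ref{RS}), these contributions cancel between star and bond as $\delta\to0$. The total correlation $\mathcal C_\delta$ in the star grows as $\delta$ decreases. Hence, for every $\delta$,
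\begin{equation}
\E\,\mathcal C_\delta\le\tfrac12Q_1 ,
\end{equation}
where $Q_1$ is the mean mutual information of the two observations on a bond, integrated over $\nu$.

Next replace $W$ by the trivial channel with probability $1-\ep$. This multiplies $Q_1$ by $\ep^2$. On the left keep only the event that exactly two channels with $|K_i|>\delta$ survive. Dividing by $\ep^2$ and letting $\ep\to0$, then $\delta\to0$, we get
\begin{equation}\label{QQ}
Q_2\le Q_1 .
\end{equation}
Here $Q_2$ is the corresponding mutual information across two bonds whose common spin has a field of law $\Ph$.

Assume $\mu>1$ and let $z<1/\mu$. Enumerate the non-root vertices of the cavity tree. Among the first $j$ select $v$ with probability $z^{|v|}/j$, and none with the remaining probability. Let $H=H_o$, and let $W$ observe the selected spin. Multiplying (\ref{QQ}) by $j^2$ and letting $j\to\infty$ gives
\begin{equation}\label{series}
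\sum_{n\ge2}(n-1)z^nI_{n+2}\le\sum_{n\ge2}(n-1)z^nI_{n+1},\qquad I_n=\E\sum_{|v|=n}I(\s_o;\s_v).
\end{equation}
The mutual information of two spins is at most their squared correlation coefficient $c_v\tilde c_v$. By Pinsker's inequality it is at least half their squared covariance. Thus
\[
\tfrac12L^ng(0)\le I_n\le\ell_n,\qquad g(x)=\E\sech^4(H+x).
\]
Both sides of (\ref{series}) are therefore finite, and the left minus the right side equals $\sum_{n\ge2}z^{n-1}[n-2-(n-1)z]I_{n+1}$. Since $1/\mu<1$, the bracket exceeds one for large $n$, uniformly in $z$. By Lemma \ref{perron} the sum tends to $+\infty$ as $z\uparrow1/\mu$. This contradiction proves Theorem \ref{T1}(i).

\section{The stable region}\label{stable}
From now on $W$ is the channel from $\s_o$ to the tail $\sigma$-field of the spins on the tree. The laws $W_\pm$ are equivalent by Kakutani's theorem, since $\sum_i\theta_i^2<\infty$. Given $\s_o$ the subtrees are independent, so $W=\bigotimes_iW_i'$. Here $W_i'$ passes $\s_o$ through bond $i$ and then through the tail channel $W_i$ of the child. The pairs $(H_i,W_i)$ are independent copies of $(H,W)$, with $H=H_o$. Appendix \ref{finite} proves the following.

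\begin{lemma}\label{lower}
If $\mu\le1$ and $W$ is almost surely trivial, then $F_N\to\Phi(\Ph)$.
\end{lemma}
For parts (ii) and (iii) it therefore suffices to show that a non-trivial $W$ forces $\mu>1$.

For any channel let $D=\frac12\ln(\de W_+/\de W_-)$, and let $\Lambda$ be the image of $\sqrt{\de W_+\de W_-}$ under $D$. Then $\int e^{\pm D}\de\Lambda=1$. The measures $\Lambda$ convolve under products of channels. The squared Hellinger distance $b(W)=1-\Lambda(\mathbb R)$ is hence subadditive, and it vanishes only for the trivial channel. Define
\begin{equation}\label{e}
e_W(s)=\int\Lambda(\de D)\,\sinh|D-s|\;1\{s\text{ lies between $0$ and $D$}\}\ \ge0 .
\end{equation}
Integrating $f(D)=f(0)\cosh D+f'(0)\sinh D+\int_0^D\sinh(D-s)(f''-f)(s)\,\de s$ gives, for bounded $f$ and $f''$,
\begin{equation}\label{taylor}
\int f\,\de\Lambda-f(0)=\int(f''-f)(s)\,e_W(s)\,\de s .
\end{equation}
The choices $f=1$ and $f=\cos ks$ yield
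\begin{equation}\label{fourier}
\int e_W=b(W),\qquad\int e_W(s)\cos ks\,\de s\ge\frac{b(W)}{1+k^2}.
\end{equation}
At least half of the mass of $e_W$ lies in $[-1,1]$, because $\cosh(D-1)-1\le e^{-1}(\cosh D-1)$ for $D\ge1$.

Let $V(x,W)$ be the variance of the posterior magnetization of a spin with prior field $x$. Under this prior $D$ has the law $\Lambda(\de D)\cosh(x+D)/\cosh x$. Hence
\[
V(x,W)=\sech x\,\Big[\sech x-\int\sech(x+D)\,\de\Lambda\Big]=2\sech x\int\sech^3(x+s)\,e_W(s)\,\de s .
\]
Applying (\ref{taylor}) to both factors of a product we find
\begin{equation}\label{pair}
V(x,W_1)+V(x,W_2)-V(x,W_1\otimes W_2)=\iint\Omega(x,s+s')\,e_{W_1}(s)\,e_{W_2}(s')\,\de s\,\de s',
\end{equation}
where
\begin{equation}
\Omega(x,s)=\sech x\;G(x+s),\qquad G=(\partial^2-1)^2\sech=24\sech^5-16\sech^3 .
\end{equation}

A single bond acts on $V$ linearly. If the rest of the system exerts the field $y$ on the parent spin, the conditional mean of this spin given the child has slope $u_K'(y)$. Therefore
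\[
V\big(y+u_K(H),W'\big)=u_K'(y)^2\,V\big(H+u_K(y),W\big).
\]
Together with Mecke's formula and $\rho L=\mu\rho$ this gives
\[
\int\rho(\de\xi)\,\E\sum_iV(H+\xi,W_i')=\mu\int\rho(\de\xi)\,\E V(H+\xi,W).
\]
Now order the bonds at the root in any way, let $W_{<i}$ be the product of the $W_j'$ that precede $i$, and sum (\ref{pair}) over the pairs $(W_{<i},W_i')$. The sum telescopes. For infinitely many bonds this follows by dominated convergence, since a factor $W_i'$ changes $V$ by $O(b(W_i'))$ and $\sum_ib(W_i')<\infty$. We arrive at
\begin{equation}\label{central}
(\mu-1)\int\rho(\de\xi)\,\E V(H+\xi,W)=\int\Omega\,\de\cN ,
\end{equation}
with the positive measure $\cN$ on pairs $(x,s)$ defined by
\[
\int f\,\de\cN=\int\rho(\de\xi)\,\E\sum_i\iint f(H+\xi,s+s')\,e_{W_{<i}}(s)\,e_{W_i'}(s')\,\de s\,\de s' .
\]
Thus $\mu>1$ as soon as $\int\Omega\,\de\cN>0$. With $M=\tanh x$ we have $\Omega(x,0)=8(1-M^2)^2(1-3M^2)$, which is proportional to the difference of the two cubic vertices of the replica theory (cf.~\cite{PRR}). The kernel changes sign, so we have to know where $\cN$ lives.

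For this we need a bound on $b$. Let $M=\tanh H$ and let $\hat M$ be the posterior magnetization for the prior field $H$. Averaging over the observation,
\[
1-b(W)=\frac{\E'\sqrt{1-\hat M^2}}{\sqrt{1-M^2}},\qquad
1-b(W')=\frac{\E'\sqrt{1-\theta^2\hat M^2}}{\sqrt{1-\theta^2M^2}} .
\]
The function $\theta^2\sqrt{1-y^2}-\sqrt{1-\theta^2y^2}$ is concave, so Jensen's inequality gives
\begin{equation}\label{eta}
b(W')\le\eta_K(H)\,b(W),\qquad
\eta_K(x)=\frac{\theta^2}{\sqrt{1+(1-\theta^2)\sinh^2x}}\le\theta^2\min\big(1,2e^{|K|-|x|}\big).
\end{equation}
Let $\tilde L$ be the operator (\ref{L}) with $u_K'^{\,2}$ replaced by the larger weight $\eta_K$. Define the symmetric measure
\[
\gamma=\E\sum_ib(W_i')\,\delta_{u_{K_i}(H_i)},\qquad B=\gamma(\mathbb R)\le t_2 .
\]
Then $\E b(W)=1-e^{-B}$, so $W$ is trivial exactly when $B=0$. Subadditivity, Mecke's formula and (\ref{eta}) give, for $f\ge0$,
\begin{equation}\label{gamma}
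\E[b(W)f(H)]\le\int\gamma(\de x)\,\E f(H+x),\qquad\gamma\le\gamma\tilde L .
\end{equation}
The first bound also holds for a product over part of the bonds, with the corresponding part of $\gamma$.

\subsection*{The VB model and the L\'evy glass near $T_c$}
Assume the hypothesis of Theorem \ref{T1}(ii) with $c_0\le1$, and let $B>0$. Put $q=\E\tanh^2H$ and $a=\E|\tanh H|$.

For every $x$ one of the numbers $|H\pm x|$ is at least $|H|$. Moreover $\eta_K(y)\le\theta^2[1-\frac14(1-\theta^2)\tanh^2y]$. Taking total masses in $\gamma\le\gamma\tilde L$ and using the symmetry of $\gamma$ we get
\begin{equation}\label{qsmall}
1\le t_2-\tfrac18(t_2-t_4)\,q .
\end{equation}
Hence $t_2\ge1$ and $a\le\sqrt q\le\sqrt{8c_0}\,(1-t_3)^2$.

Let $r=(1+t_3)/2$, $A=4t_2/(1-t_3)$ and $\phi=1-A|\tanh|$. The function $|\tanh|$ is subadditive, and $\theta^2(1-2|\tanh y|)\le u_K'(y)^2\le\theta^2$. Therefore
\[
L\phi(x)\ge t_2-rA\,(a+|\tanh x|)\ge r\phi(x)\qquad\text{if }a\le(1-t_3)^2/16 .
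\]
Iterating and setting $x=0$ shows that, for small $c_0$,
\begin{equation}\label{mulow}
\mu\ge(1+t_3)/2 .
\end{equation}
We now integrate $|\tanh|$ against $\mu\rho=\rho L$ and against $\gamma\le\gamma\tilde L$. This gives $\mu\rho(|\tanh|)\le t_3[a+\rho(|\tanh|)]$ and $\gamma(|\tanh|)\le t_3[aB+\gamma(|\tanh|)]$, so that
\begin{equation}\label{moments}
\rho(|\tanh|)\le\frac{2a}{1-t_3},\qquad aB+\gamma(|\tanh|)\le\frac{aB}{1-t_3}.
\end{equation}

Order the bonds by independent uniform marks $t\in[0,1]$. The mass of $\cN$ is then $|\cN|=B\int_0^1(1-e^{-tB})\de t$, which is at least $B^2/4$ because $B\le2$. Split $x$ into $\xi$, the message of bond $i$, and the remaining field. By (\ref{gamma}) and (\ref{moments}),
\[
\int|\tanh x|\,\de\cN\le|\cN|\,\rho(|\tanh|)+\frac{|\cN|}{B}\gamma(|\tanh|)+\frac{B}{2}\big[aB+\gamma(|\tanh|)\big]\le\frac{5a}{1-t_3}\,|\cN| .
\]

Reversing the signs of the bonds at the root exchanges the two inputs of each channel. The averages $\E e_{W_{<t}}$ and $\int\de\nu\,\E e_{W'}$ are therefore even functions. Their Fourier transforms are bounded below by (\ref{fourier}), and that of $G$ is $\pi(1+k^2)^2\sech(\pi k/2)$. Parseval's formula gives
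\[
\int\Omega(0,s)\,\de\cN\ge|\cN|\int\frac{\de k}{2}\sech\frac{\pi k}2=|\cN| .
\]
Finally $|\Omega(x,s)-\Omega(0,s)|\le C_1|\tanh x|$ with an absolute constant $C_1$. Thus
\[
\int\Omega\,\de\cN\ge\big(1-5C_1\sqrt{8c_0}\big)\,|\cN|>0
\]
for small $c_0$. By (\ref{central}) we have $\mu>1$, and Theorem \ref{T1}(ii) is proved.

\subsection*{The L\'evy glass at low temperature}
Now $\be$ is large, and $c,C$ denote positive constants that depend only on $\al$. Write $H=h+\be Y$ and
\begin{equation}
\la=\be^{\al-1}\exh^{-\al}.
\end{equation}
Separating the bonds with $|J|>R$ and applying Chebyshev's inequality to the others gives
\begin{equation}\label{tail}
\Pb(|Y|>R)\le CR^{-\al}.
\end{equation}
The same bound holds for the partial sums $Y_1$ and $Y_2$ used below. We distinguish three ranges of $\la$.

{\it Large $\la$.} Fix a large $R$ and call a bond strong if $K<-(h+R\be)$. Such bonds have rate at least $c(1+\exh)^{-\al}$. They satisfy $|u_K(H')+H'|\le1$ whenever $|H'-h|\le R\be$. The law of $H$ on the event that there is no strong bond and $|Y|\le R$ has mass at least $1/2$. By the Cauchy-Schwarz inequality, the product of two copies of this measure gives mass at least $c/\be$ to $|H-H'|\le1$. Configurations with exactly one strong bond therefore yield $\Pb(|H|\le2)\ge c\be^{-1}(1+\exh)^{-\al}$. Testing $L$ on the indicator of $[-1,1]$ and keeping only $|K|\le1$ we obtain
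\begin{equation}\label{mula}
\mu\ge c\,\be^{\al-1}(1+\exh)^{-\al}.
\end{equation}
So $\mu>1$ if $\la$ exceeds a constant. In the remaining cases $\exh\to\infty$ as $\be\to\infty$.

Call a bond {\it frozen} if $|K_i|\le\be$ and $|H_i|\ge2\be$. Split $Y=Y_0+Y_1$ into the independent contributions of the frozen and of the other bonds. By (\ref{tail}), $\Pb(|H|\ge2\be)\to1$. On frozen bonds $|u_K(H)|/|K|\to1$ uniformly. The characteristic function $e^{-\psi(k)}$ of $Y_0$ thus satisfies $\psi(k)\ge c|k|^\al$ for $|k|\ge1$ and $|\psi''|\le C$. Fourier inversion and (\ref{tail}) show that $Y_0$ and $Y$ have densities with
\begin{equation}\label{dens}
|p_0'|\le C,\qquad p_0(y)\le C(1+|y|)^{-2},\qquad p(y)\le C(1+|y|)^{-\al}.
\end{equation}
They also show that $p$ converges uniformly to the stable density $p_\al$ with characteristic function $e^{-|k|^\al}$. Likewise $p_0$ converges uniformly to the density with L\'evy measure $\nu_0|_{[-1,1]}$. This last density is strictly positive, being the convolution square of a continuous density with full support.

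{\it Small $\la$.} By (\ref{eta}), $\int\eta_K(x)\de\nu\le C\be^\al(1+|x|)^{-\al}$. With (\ref{dens}) and $\al>1$ it follows that
\begin{equation}\label{Lone}
\tilde L1(x)\le C\be^{\al-1}\ \text{ for all }x,\qquad\tilde L1(x)\le C\la\ \text{ for }|x|\le h/2 .
\end{equation}
Since $|u_K|\le|K|$, we have for all $R>0$
\begin{equation}\label{tight}
\gamma(|x|>R\be)\le CR^{-\al}B,\qquad\rho(|x|>R\be)\le CR^{-\al}/\mu .
\end{equation}
Choosing $R=\exh/2$ and taking total masses in $\gamma\le\gamma\tilde L$ and $\mu\rho=\rho L$ gives
\begin{equation}\label{smallla}
B\le C\la B,\qquad\mu\le C\la(1+1/\mu).
\end{equation}
If $\la$ is below a constant, then $B=0$ and $\mu<1$.

{\it The range $c\le\la\le C$.} Here $\mu\ge c$ by (\ref{mula}), and $B\le\tilde L1(0)\le C$ by (\ref{eta}) and (\ref{Lone}). Assume $B>0$. Order the non-frozen bonds by uniform marks and put the frozen bonds last. By (\ref{eta}) the frozen bonds contribute at most $2t_2e^{-\be}B$ to the mass of $\gamma$, and hence at most $2t_2e^{-\be}B^2$ to that of $\cN$.

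The remaining part $\cN_1$ has mass at most $B^2$. In it $x=\be Y_0+x'$, with $Y_0$ independent of $(x',s)$. Two integrations by parts give
\[
\bar\Omega(s):=\int\Omega(x,s)\,\de x=4\int\sech^3x\,\sech^3(x+s)\,\de x>0 .
\]
We average over $Y_0$, using $|p_0'|\le C$ and $\int|x\,\Omega(x,s)|\de x\le C$. The result is
\begin{equation}\label{flat}
\int\Omega\,\de\cN\ge\frac1\be\int p_0(x'/\be)\,\bar\Omega(s)\,\de\cN_1-\frac{CB^2}{\be^2}.
\end{equation}

To bound the first term, fix a large $R$ and consider the strong bonds with $|H_i-h|\le R\be$. Their rate is of order $\exh^{-\al}$, and they contribute $o(B)$ to $\gamma$. Let $Y_2$ and $W^{(2)}_{<t}$ be formed from the non-frozen bonds outside this class. By (\ref{gamma}), (\ref{tail}), (\ref{tight}) and $B\le C$,
\[
\E\big[b(W^{(2)}_{<t});\,|Y_2|\le R\big]\ge1-e^{-tB/2}-CR^{-\al}tB\ge ctB .
\]
Independently, with probability at least $c\,\exh^{-\al}$, the class contains exactly one bond. Then $|Y_2|\le R$ implies $|h+\be Y_1|\le3R\be$, and the extra bond can only increase $b$. By (\ref{tight}), half of the mass of $\rho$ and of the non-frozen part of $\gamma$ lies in $[-R\be,R\be]$. Half of the mass of each $e_W$ lies in $[-1,1]$. Mecke's formula now gives
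\[
\cN_1\big(|x'|\le5R\be,\ |s|\le2\big)\ge c\,\exh^{-\al}B^2 .
\]
On this set $p_0\bar\Omega\ge c$. Since $\be^{-1}\exh^{-\al}=\la\be^{-\al}$, eq.~(\ref{flat}) becomes
\begin{equation}
\int\Omega\,\de\cN\ge\big(c\be^{-\al}-C\be^{-2}\big)B^2 .
\end{equation}
This is positive for large $\be$ because $\al<2$. Hence $\mu>1$, and Theorem \ref{T1}(iii) is proved.

Theorem \ref{T2} is now reduced to finding where $\mu$ crosses one. This is done in appendices \ref{AppTc} and \ref{App0}.

\section{Summary}\label{conc}
We have shown that an unstable replicon mode always invalidates the RS free energy of the VB model and of the L\'evy glass. Conversely, stability makes it exact near $T_c$, and for the L\'evy glass also at low temperature. The converse includes the marginal case $\mu=1$. Both cases rest on the identity (\ref{central}). Near $T_c$ its right-hand side is positive because the relevant fields are small. At low temperature it is positive because their distribution is flat on the thermal scale.

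For the L\'evy glass $t_2-1\sim\al\tau$ with $\tau=1-T/T_c$. The SK values $\al=2$ and $t_4=0$ turn (\ref{lawTc}) into the familiar $(\be\exh)^2\sim4\tau^3/3$. The power law (\ref{law0}) is specific to heavy tails. It is produced by pairs of spins whose antiferromagnetic bond exceeds the field, so that the field on the pair cancels.

We have not proved the converse for $T_0<T<T_1$ in the L\'evy glass, or for $T<T_1$ in the VB model. Nor have we shown that $h_-=h_+$ beyond leading order. Asymmetric couplings and exponents $\al\le1$ are not covered.

\appendix
\section{From the tree to the finite system}\label{finite}
We prove Lemma \ref{lower}. In view of (\ref{upper}) only the lower bound is needed.

{\it Reduction to $\mu<1$.} Remove each bond of the tree with probability $\ep$ and add its message to the external field of the parent. This gives the tree of a model with intensity $(1-\ep)\nu$ and i.i.d.\ external fields $h_v$. The law $\Ph$ is unchanged, the tail channel stays trivial, and $\mu$ is multiplied by $1-\ep$. As $\ep\to0$ we have $\E|h_v-h|\to0$. By (\ref{delete}) and (\ref{Phi}) the changes of $F_N$ and $\Phi$ vanish uniformly in $N$. We may therefore assume $\mu<1$, provided we allow such fields.

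{\it The fields are functions of the tree.} Resampling the field of one vertex $v$ in generation $n$ changes $\tanh H_o$ by at most $2|\tilde c_v|$, and $\tilde c_v$ does not depend on that field. By the Efron-Stein inequality and (\ref{ell}), the mean conditional variance of $\tanh H_o$ given the tree above generation $n$ is at most $2\ell_n\to0$. Hence $H_o$ is a function of the couplings and external fields (endogeny in the sense of \cite{AB}). Applied to the tree rooted at $v$, the same function gives the field $x_v$ of the marginal $p_v(\s)\propto e^{x_v\s}$.

The law of the two spins on a bond $e=vw$ is $\pi_e\propto e^{K\s\s'+y\s+y'\s'}$, where
\begin{equation}\label{yy}
x_v=y+u_K(y'),\qquad x_w=y'+u_K(y).
\end{equation}
Since $|u_K'|\le|\theta|<1$, these equations determine $(y,y')$ continuously from any triple $(K,x_v,x_w)$. For arbitrary numbers $x_v$ on a finite graph we can thus define $\pi_e$ and $\psi_e=\pi_e/(p_vp_w)$. Direct substitution gives
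\begin{equation}\label{repar}
\exp\Big(\sum_eK_e\s_v\s_w+\sum_vh_v\s_v\Big)=\exp\Big(\mathcal A+\sum_vr_v\s_v\Big)\prod_vp_v\prod_e\psi_e ,
\end{equation}
with $r_v=h_v-x_v+\sum_{e\ni v}u_K(y')$ and
\[
\mathcal A=\sum_v\ln2\cosh x_v+\sum_e\ln\frac{\cosh K}{\cosh u_K(y)\cosh u_K(y')\,(1+\theta\tanh y\tanh y')} .
\]
On the tree $r_v=0$, and the mean of $\mathcal A$ per vertex is $\Phi$. The bond terms in $r_v$ and $\mathcal A$ are $O(|K|)$.

{\it Finitely many types.} Retain only the bonds with $\delta\le|K|\le1/\delta$ in the Hamiltonian. The resulting errors in $F_N$, in $\E|r_o|$ and in the mean of $\mathcal A$ per vertex vanish as $\delta\to0$. Fix $\delta$ and $\ep>0$, and let $d_o$ be the retained degree of the root. Since the tail channel is trivial, there is a radius $R$ such that on the retained tree
\begin{equation}\label{nonrec}
\E\big[d_o\,\Var\E(\s_o\mid\text{spins at distance }R)\big]<\ep .
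\end{equation}

By martingale convergence $x_v$ can be approximated in $L^1$ by a finite-valued function of a neighbourhood of $v$. This neighbourhood has some depth $l\ge1$ in the graph of bonds $|K|\ge\delta'$, where $\delta'\le\delta$, and its couplings and external fields are rounded to finite sets. We use this function as $x_v$ on the finite graph, with neighbourhoods unfolded into trees of non-backtracking walks.

Orient the bonds at random. The {\it type} $\tau$ of a half-bond consists of its rounded coupling, its orientation, and the two depth-$l$ trees on its sides. Call a retained bond {\it active} if its types belong to a large finite set of types with positive limiting frequency. We keep only the active bonds in the Hamiltonian and use the rounded parameters. If these approximations are fine enough, (\ref{nonrec}) remains true for the Markov chain defined by the new $p_v$ and $\pi_e$ on the active tree. By (\ref{repar}) and local convergence of the graph,
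\begin{equation}\label{reduce}
\liminf F_N\ge\Phi-o_\delta(1)-\ep+\liminf\frac1N\E\ln\tilde Z,\qquad\tilde Z=\sum_\s\prod_vp_v\prod_{e\ \rm active}\psi_e .
\end{equation}

Condition on all types and on the inactive bonds. Rematching half-bonds of type $\tau$ with those of the reversed type $\bar\tau$ preserves all unfolded neighbourhoods up to depth $l$, by induction on the depth (cf.~\cite{BoCa}). The active bonds are therefore independent uniform bijections, one for each pair $\{\tau,\bar\tau\}$, between two sets of $n_\tau$ half-bonds. The {\it class} of a vertex consists of $x_v$ and its active types. There are finitely many classes. The frequencies of types and classes converge in probability, and $\ln\tilde Z\ge-4\sum_e|K_e|$. We may thus work along sequences on which the frequencies converge.

{\it The planted model.} Fix the spins. Under a uniform bijection the empirical law of the spin pairs equals a given admissible $\omega$, with marginals $\omega_1,\omega_2$, with probability $\exp(-n_\tau I(\omega)+O(\ln N))$. Here $I(\omega)$ is the mutual information. Including the factors $\psi_e$, the weight of $\omega$ is
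\begin{equation}\label{weight}
\exp\Big(n_\tau\big[-\cD_1(\omega\|\pi)+\cD_1(\omega_1\|p)+\cD_1(\omega_2\|p')\big]+O(\ln N)\Big),
\end{equation}
where $p,p'$ are the marginals of $\pi$. Put $s_v=\s_v-\tanh x_v$, and let $S_\tau$ be the sum of $s_v$ over the half-bonds of type $\tau$. Define
\[
Z^*=\sum_\s w(\s)\le\tilde Z,\qquad w(\s)=\prod_vp_v\prod_e\psi_e\;\exp\Big(-\frac{M_0}{N}\sum_\tau S_\tau^2\Big).
\]
Since $\cD_1(\omega_1\|p)\le(S_\tau/n_\tau)^2\cosh^2x_v$, the last factor dominates the positive terms in (\ref{weight}) if the constant $M_0$ is large. The exponential rate of $\E Z^*$ is then maximal only when each class has spin frequencies $p_v$ and each bond type has pair frequencies $\pi_e$. The maximum is zero, so $\E Z^*=e^{o(N)}$.

Let $\Pb^*$ be the joint law of graph and spins with weight $w$. Under $\Pb^*$ the frequencies converge to these values. Given the frequencies, graph and spins are uniform. Exploring the neighbourhood of a random vertex therefore gives, in the limit, the active tree with its Markov chain.

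Given the graph, the spins follow the Gibbs measure $\langle\cdot\rangle$ with weights $w$. As $S_\tau=o(N)$, the penalty does not affect the limiting conditional law inside a ball. For $v'$ farther than $R$ from $v$,
\[
\langle s_vs_{v'}\rangle^2\le4\big\langle\,\langle s_v\mid\text{spins at distance}\ge R\text{ from }v\rangle^2\big\rangle .
\]
Let $Q_\tau$ be the average of $s_vs_v'$ over the half-bonds of type $\tau$, for two replicas $\s,\s'$. By (\ref{nonrec}),
\[
\E^*\Big\langle\sum_\tau n_\tau Q_\tau^2\Big\rangle\le4\ep N+o(N).
\]

{\it The second moment.} Call a pair $(\s,\s')$ good if $\sum n_\tau Q_\tau^2\le40\ep N$ and both replicas have $\max_\tau|S_\tau|\le\ep_NN$, where $\ep_N\to0$ slowly. Let $Z_2$ be the sum of $w(\s)w(\s')$ over good pairs. By Markov's inequality the event $\mathcal G=\{Z_2\ge Z^{*2}/2\}$ has $\Pb^*$-probability at least $1/2$ for large $N$. Thus
\[
\E[Z^*1_{\mathcal G}]\ge\tfrac12\E Z^*,\qquad\E[Z^{*2}1_{\mathcal G}]\le2\E Z_2 .
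\]
Formula (\ref{weight}) also holds for pairs of replicas, with $\pi\otimes\pi$ and $p\otimes p$. For a good pair each marginal term equals, up to $o(1)$, the mutual information of two spins with covariance $Q_\tau+o(1)$. By continuity of the entropy this is at most $C|Q_\tau|^{1/2}+o(1)$, with $C$ absolute. H\"older's inequality gives $\E Z_2\le\exp(C_\delta\ep^{1/4}N+o(N))$, where $C_\delta$ does not depend on the types. By the Paley-Zygmund inequality,
\[
\Pb\big(\tilde Z\ge e^{-o(N)}\big)\ge\exp\big(-C_\delta\ep^{1/4}N-o(N)\big).
\]

Exchanging the partners of two half-bonds of the same type changes $\ln\tilde Z$ by at most $4/\delta$. Azuma's inequality therefore gives $\Pb(\ln\tilde Z\ge\E\ln\tilde Z+tN)\le e^{-c_\delta t^2N}$. Comparing the two bounds, $\liminf N^{-1}\E\ln\tilde Z\ge-C_\delta'\ep^{1/8}$. Letting $\ep\to0$ and then $\delta\to0$ in (\ref{reduce}) proves the lemma.

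\section{The expansion near $T_c$}\label{AppTc}
Consider solutions of (\ref{RS}) with $T\uparrow T_c$ and $0<q\to0$. Then $h^2=O(q)$, because $q\ge\frac12\tanh^2h$. Magnetizations combine by $a\oplus v=(a+v)/(1+av)$. Let a bar denote the average over the sign of $v$. Uniformly on $(-1,1)^2$,
\begin{align}
\overline{(a\oplus v)^2}&=a^2+v^2-4a^2v^2+3a^2v^2(a^2+v^2)+O\big(a^2v^2(a^2+v^2)^2\big),\nonumber\\
\overline{(a\oplus v)^4}&=a^4+v^4+6a^2v^2+O\big(a^2v^2(a^2+v^2)\big),\label{oplus}\\
\overline{(a\oplus v)^6}&=a^6+v^6+O\big(a^2v^2(a^2+v^2)\big).\nonumber
\end{align}
Jensen's inequality also gives
\begin{equation}\label{jens}
1-\overline{(a\oplus v)^2}\ge(1-a^2)(1-v^2).
\end{equation}

Let $M_t$ be the root magnetization when only the bonds with marks below $t$ are present. Then $M_0=\tanh h$ and
\[
\frac{\de}{\de t}\E M_t^{k}=\int\de\nu\,\E\big[\overline{(M_t\oplus v)^k}-M_t^k\big],\qquad v=\theta\tanh H'.
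\]
Put $q_k=\E\tanh^kH$, $w=t_2q$ and $y=t_4/(1-t_4)$. Eq.~(\ref{jens}) gives $\E M_t^2=O(q)$. Then (\ref{oplus}) gives $\E M_t^{k}\le t_kq_k+O(q^{k/2})$, first for $k=4$ and then for $k=6$. Since $t_4$ and $t_6$ stay below one, $\E M_t^k=O(q^{k/2})$. Integrating the equations order by order, with errors $O(q^3+h^2q)$,
\[
\E M_t^2\simeq h^2+tw-2t^2w^2,\qquad\E M_t^4\simeq t\,t_4q_4+3t^2w^2,\qquad q_4\simeq3(1+y)w^2 .
\]
One more integration gives $q=h^2+w-2w^2+3wt_4q_4+\frac{17}3w^3+O(q^4+h^2q)$, that is,
\begin{equation}\label{t2}
\frac1{t_2}=1+\frac{h^2}w-2w+\Big(\frac{17}3+9y\Big)w^2+O(q^3+h^2).
\end{equation}

Let $r_k=\rho(\tanh^k)$. The bound (\ref{mulow}) applies, since it used only $t_2\ge1$ and the smallness of $a$. From $\mu\rho=\rho L$ we have $\mu r_k\le t_{k+2}\int\rho(\de\xi)\E\tanh^k(H+\xi)$. Hence $r_2=O(q)$, $r_4=O(q^2)$ and $\mu=t_2+O(q)$. Moreover $\mu r_2=t_4(q+r_2)+O(q^2)$, so $r_2=(y+o(1))q$. The identity $u_K'(x)\sech^2u_K(x)=\theta\sech^2x$ implies
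\[
\mu\,\rho(\sech^4)=t_2\int\rho(\de\xi)\,\E\sech^4(H+\xi).
\]
Expanding with (\ref{oplus}) we get
\[
\frac\mu{t_2}=1-2q+q_4+10qr_2+O(q^3)=1-2w+(7+13y)w^2+o(q^2)+O(h^2).
\]
Subtracting (\ref{t2}) and writing $g=1+3y=(1+2t_4)/(1-t_4)$,
\begin{equation}\label{muexp}
\mu-1=\Big(\frac{4g}3+o(1)\Big)w^2-(1+o(1))\frac{h^2}{w}.
\end{equation}
At $h=0$ this agrees with the replicon eigenvalue found in \cite{JE}.

Suppose a solution has $\mu>1$. Then $\rho\le\rho\tilde L$, so (\ref{qsmall}) holds and $q\to0$. Either $h=0$, or (\ref{muexp}) gives $h^2\le(4g/3+o(1))w^3$ and (\ref{t2}) gives $2w\sim t_2-1$. In both cases $h^2\le(g/6+o(1))(t_2-1)^3$.

Suppose a solution has $\mu\le1$ and $h\to0$. Then $q>0$, since otherwise $\mu=t_2>1$. Eq.~(\ref{jens}) gives $1-q\ge e^{-t_2q}\sech^2h$, so $q\to0$. Now (\ref{muexp}) gives $h^2\ge(4g/3-o(1))w^3$, and (\ref{t2}) gives $2w\ge(1-o(1))(t_2-1)$. Hence $h^2\ge(g/6-o(1))(t_2-1)^3$. With Theorem \ref{T1}(ii) this proves (\ref{lawTc}).

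\section{The limit $T\to0$}\label{App0}
By (\ref{mula}) and (\ref{smallla}) it suffices to consider $\be\to\infty$ with $c\le\la\le C$. Then $\mu$ stays away from zero and infinity. Put
\[
n_h=\nu_0(J<-\exh)=\frac{C(\al)}{\al}\,\exh^{-\al}.
\]
We have $\int u_K'(x)^2\de x=2K\coth2K-1$ and $x\coth x-1=\sum_{n\ge1}2x^2/(x^2+\pi^2n^2)$. Integrating term by term,
\[
\iint u_K'(x)^2\,\de x\,\de\nu=I_\al\be^\al,\qquad I_\al=2^{1+\al}\pi^{-\al}\,\Gamma(\al+1)\,\zeta(\al).
\]
The function $\be^{-\al}\int u_K'(x)^2\de\nu$ does not depend on $\be$. Since $p\to p_\al$ uniformly,
\begin{equation}\label{Lunif}
L1(x)=I_\al\be^{\al-1}\big[p_\al(\exh+x/\be)+o(1)\big]\quad\text{uniformly in }x .
\end{equation}

Near $x=0$ we need the finer estimate
\begin{equation}\label{local}
p(y-\exh)=n_h\big[(p_\al*p_\al)(y)+o(1)\big]\quad\text{uniformly for }|y|\le1 .
\end{equation}
To prove it, call a bond large if $|J|>\delta\exh$. Configurations without large bonds contribute $O(\exh^{-2}+\delta^{2-\al}n_h)$, by (\ref{dens}) and Chebyshev's inequality. Those with two or more contribute $O_\delta(n_h^2)$. If there is exactly one, the density of the other terms tends uniformly to $p_\al$. A bond with $|J|<(1-\delta)\exh$ then contributes $o(n_h)$, and one with $|J|/\exh\in[1-\delta,1+\delta]$ contributes $O(\delta n_h)$. For $|J|>(1+\delta)\exh$ the message is $\pm(h+\be Y')+o(1)$ with probability tending to one, and the negative sign gives the main term. Letting $\delta\to0$ proves (\ref{local}).

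By (\ref{tight}) the variable $\xi/\be$ is tight under $\rho$. Hence $|H+\xi|/\be\to\infty$ in probability, and $u_{\be J}'(H+\xi)\to0$ for each fixed $J$. Then $\mu\rho=\rho L$ shows that $\xi/\be\to0$ in probability.

We now split $\mu=\int L1\,\de\rho$ at $|x|=h/2$. By (\ref{dens}), (\ref{Lone}), (\ref{local}) and dominated convergence, the inner part equals $a+o(1)$, where
\[
a=I_\al\be^{\al-1}n_h\int p_\al^2,\qquad\int p_\al^2=\frac{\Gamma(1+1/\al)}{2^{1/\al}\pi}.
\]
In the outer part we insert $\rho=\rho L/\mu$ and use (\ref{Lunif}). Only bonds with $|J|>\exh/2$ enter. Their rate times $\be^{\al-1}$ is bounded, so events of probability $o(1)$ can be neglected. For $|J|<(1-\delta)\exh$ the weight $u_K'^{\,2}$ tends to zero. For $|J|>(1+\delta)\exh$ it tends to one, and $u_K/\be=\pm(\exh+Y)+o(1)$. Again only the negative sign contributes, and the outer part equals $a/\mu+o(1)$. Thus
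\begin{equation}
\mu=a+\frac a\mu+o(1).
\end{equation}
The positive root of $\mu^2=a\mu+a$ increases with $a$ and equals one at $a=1/2$. Solving $a=1/2$ for $\exh$ and applying Theorem \ref{T1}(iii) gives (\ref{law0}).

\begin{thebibliography}{99}
\bibitem{AT} J. R. L. de Almeida and D. J. Thouless, J. Phys. A {\bf 11}, 983 (1978).
\bibitem{MS} J.-C. Mourrat and A. Schertzer, {\it On the local nature of the de Almeida-Thouless line for mixed $p$-spin glasses}, arXiv:2602.04383.
\bibitem{Ton} F. L. Toninelli, Europhys. Lett. {\bf 60}, 764 (2002).
\bibitem{Lop} P. Lopatto, {\it Replica symmetry up to the de Almeida-Thouless line in the Sherrington-Kirkpatrick model}, arXiv:2604.11921.
\bibitem{VB} L. Viana and A. J. Bray, J. Phys. C {\bf 18}, 3037 (1985).
\bibitem{CB} P. Cizeau and J.-P. Bouchaud, J. Phys. A {\bf 26}, L187 (1993).
\bibitem{JE} K. Janzen and A. Engel, {\it Stability of the replica-symmetric saddle-point in general mean-field spin-glass models} (2010).
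\bibitem{JEM} K. Janzen, A. Engel and M. M\'ezard, {\it Thermodynamics of the L\'evy spin glass}, arXiv:1006.2927.
\bibitem{DNR} L. M. Del Bono, F. Nicoletti and F. Ricci-Tersenghi, {\it Large connectivity expansion of Ising spin glasses on random graphs}, arXiv:2610.38724.
\bibitem{FL} S. Franz and M. Leone, J. Stat. Phys. {\bf 111}, 535 (2003).
\bibitem{PT} D. Panchenko and M. Talagrand, Probab. Theory Relat. Fields {\bf 130}, 319 (2004).
\bibitem{Pan} D. Panchenko, {\it The M\'ezard-Parisi formula}, arXiv:2610.39545.
\bibitem{OAI} OpenAI, {\it The M\'ezard-Parisi formula for diluted spin glasses}, preprint (2026), github.com/openai/math.
\bibitem{GT} F. Guerra and F. L. Toninelli, J. Stat. Phys. {\bf 115}, 531 (2004).
\bibitem{CKS} W.-K. Chen, H. Kim and A. Sen, {\it Some rigorous results on the L\'evy spin glass model}, arXiv:2303.06084.
\bibitem{BCS} R. Biswas, W.-K. Chen and A. Sen, {\it On the replica symmetric solution in general diluted spin glasses}, preprint (2024).
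\bibitem{MM} M. M\'ezard and A. Montanari, J. Stat. Phys. {\bf 124}, 1317 (2006).
\bibitem{BCMR} C. Borgs, J. Chayes, E. Mossel and S. Roch, {\it The Kesten-Stigum reconstruction bound is tight for roughly symmetric binary channels}, arXiv:math/0604366.
\bibitem{ACGP} E. Abbe, E. Cornacchia, Y. Gu and Y. Polyanskiy, {\it Stochastic block model entropy and broadcasting on trees with survey}, arXiv:2101.12601.
\bibitem{BC} V. Bapst and A. Coja-Oghlan, {\it Harnessing the Bethe free energy}, arXiv:1504.03975.
\bibitem{Shr} C. Shriver, {\it Typical sofic entropy and local limits for free group shift systems}, arXiv:2308.08041.
\bibitem{PRR} G. Parisi, F. Ricci-Tersenghi and T. Rizzo, {\it Diluted mean-field spin-glass models at criticality}, arXiv:1401.1729.
\bibitem{AB} D. J. Aldous and A. Bandyopadhyay, Ann. Appl. Probab. {\bf 15}, 1047 (2005).
\bibitem{BoCa} C. Bordenave and P. Caputo, Probab. Theory Relat. Fields {\bf 163}, 149 (2015).
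\end{thebibliography}
\end{document}
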